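\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\one}{\mathbf 1}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathbb W}
\newcommand{\Hd}{\mathsf H}
\newcommand{\Hc}{\mathcal H}
\newcommand{\NB}{\mathrm{NB}}
\newcommand{\vto}{\stackrel{v}{\to}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Regular variation of the observed degrees]{Nonstandard regular variation of the observed in- and out-degrees in the preferential attachment model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{multivariate heavy tails, preferential attachment, tail empirical measure, Bernstein inequality, Hill estimator}

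\begin{abstract}
The limiting distribution of in-degree and out-degree in the directed preferential attachment model is known to be jointly regularly varying. We prove that the finite graph has the same property at every scale where this is possible, for all values of the five parameters. With probability one, the joint tail empirical measure converges along all intermediate sequences at once. Along each of them it satisfies a functional central limit theorem with an explicit covariance. We deduce this from two results on the number of nodes whose degree pair lies in an arbitrary set. This number obeys a Bernstein inequality, and it is asymptotically normal whenever its mean tends to infinity and is small compared with the size of the graph.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The directed preferential attachment model of \cite{KR} and \cite{BBCR} has five parameters: probabilities $\alpha,\beta,\gamma\in[0,1)$ with sum one, and offsets $\delta_1,\delta_2\ge0$. Throughout, $r=1$ refers to in-degree and $r=2$ to out-degree. The graph $G(n)$ has $n$ edges and $N(n)$ nodes, and $D_r(v,n)$ are the degrees of its node $v$. We call $D_r(v,n)+\delta_r$ the \emph{weight} of $v$, so the total weight is
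$$S_{r,n}=n+\delta_rN(n).$$
The initial graph $G(n_0)$ is any finite graph with $S_{1,n_0},S_{2,n_0}>0$. An \emph{$r$-choice} at step $n$ selects the node $v$ of $G(n-1)$ with probability $(D_r(v,n-1)+\delta_r)/S_{r,n-1}$. Step $n$ follows a scenario $J_n$, drawn independently of the past.
\begin{itemize}
\item With probability $\alpha$, $J_n=1$. A node is born and sends an edge to a node selected by a $1$-choice.
\item With probability $\beta$, $J_n=2$. A node selected by a $2$-choice sends an edge to a node selected by an independent $1$-choice.
\item With probability $\gamma$, $J_n=3$. A node is born and receives an edge from a node selected by a $2$-choice.
\end{itemize}
Put
$$\kappa=\alpha+\gamma,\quad \pi_1=\alpha+\beta,\quad \pi_2=\beta+\gamma,\quad \sigma_r=1+\kappa\delta_r,\quad c_r=\pi_r/\sigma_r\in(0,1].$$

For $A\subset\mathbb N_0^2$, let $N_n(A)$ count the nodes of $G(n)$ whose degree pair lies in $A$. \cite{BBCR} proved that $N_n(\{(i,j)\})/n\to\mu(\{(i,j)\})$ for a nonrandom measure $\mu$ of total mass $\kappa$. The main theorem of \cite{SRTDWW} states that, as $h\to\infty$,
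\begin{equation}\label{e:source}
\mu_h:=h\,\mu\bigl\{(i,j):(i/h^{c_1},j/h^{c_2})\in\cdot\,\bigr\}\vto\nu
\end{equation}
for an explicit tail measure $\nu$. \cite{RS} gave a Tauberian proof, and \cite{WR18} gave a version for the mass function. In all these results $n$ goes to infinity before $h$ does. The object that one can observe in a network is the tail empirical measure
\begin{equation}\label{e:tem}
\nu_{n,k}=\frac1k\sum_{v\in G(n)}\epsilon_{\left(D_1(v,n)/h^{c_1},\,D_2(v,n)/h^{c_2}\right)},\qquad h=n/k,
\end{equation}
where $k=k_n$ is an \emph{intermediate} sequence of integers, meaning that $k\to\infty$ and $k/n\to0$.

The closest earlier result is that of \cite{WR20}. For $\beta=0$ and positive offsets, they prove that $\nu_{n,k}\to\nu$ in probability, and that the Hill estimators are consistent, when $k$ is at least of order $(n\log n)^{1/2}$. For $\beta=0$, \cite{WR17} prove asymptotic normality of the counts at fixed degrees. More is known for undirected models in which every step adds a node. For the preferential attachment tree, \cite{BL} obtain concentration of the degree counts that is optimal up to logarithmic factors. With a fixed number of edges per node, \cite{W26}, building on an earlier paper by the same author that is summarized there, has a Gaussian limit for the univariate tail counts. The same work gives the limit law of the Hill estimator up to and including the scale of $k$ at which ties begin to matter.

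We prove the following, for all values of the parameters and every initial graph.
\begin{enumerate}[(1)]
\item With probability one, $\nu_{n,k}\vto\nu$ along all intermediate sequences simultaneously. Along each of them, $\sqrt k(\nu_{n,k}-\mu_{n/k})$ has an explicit Gaussian limit (Theorem~\ref{t:main}). Neither condition on $k$ can be dropped.
\item For all $n$, all $x\ge1$ and \emph{every} set $A$,
$$P\Bigl(|N_n(A)-n\mu(A)|>C\bigl(\sqrt{x\,n\mu(A)}+x\bigr)\Bigr)\le e^{-x}$$
(Theorem~\ref{t:bern}). This is the form of Bernstein's inequality for an independent sample, with no logarithmic loss.
\item For \emph{every} sequence of sets with $\mu(A_n)\to0$ and $n\mu(A_n)\to\infty$, the count $N_n(A_n)$ is asymptotically normal, with variance of exact order $n\mu(A_n)$ (Theorem~\ref{t:sets}).
\end{enumerate}
It follows that the Hill estimators of $c_1$ and $c_2$ are strongly consistent along all intermediate sequences, and jointly asymptotically normal when rounding to integers is negligible (Corollary~\ref{c:hill}).

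The proofs reveal the final degrees one node at a time, from the youngest to the oldest. Each degree is then conditionally beta-binomial. This fact is a form of the P\'olya urn description of preferential attachment in \cite{BBCS} and \cite{PRR}. We expand the conditional law in $L^2$ around a negative binomial law and control the accumulated linear terms by Hardy's inequality.

Section~\ref{sec:mrv} recalls multivariate regular variation and describes $\mu$ and $\nu$. Section~\ref{sec:cond} studies the conditional law of one degree pair. Statements (2) and (3) are proved in Section~\ref{sec:counts}. Statement (1) and its consequences for estimation are proved in Section~\ref{sec:rv}.

\section{Multivariate regular variation and the limiting degree distribution}\label{sec:mrv}

We write $\vto$ for vague convergence of Radon measures on $[0,\infty]^2\setminus\{\mathbf 0\}$, and $\epsilon_x$ for the unit mass at $x$. The regular variation in \eqref{e:source} is called nonstandard because $c_1$ and $c_2$ may differ. To prove vague convergence to $\nu$ it suffices to prove convergence on the sets
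$$A_x=\bigl([0,x_1]\times[0,x_2]\bigr)^c,\qquad x\in(0,\infty]^2;$$
see \citet[Lemma 6.1]{R07}. The letter $C$ and the symbol $O(\cdot)$ stand for constants that depend only on the parameters and on $G(n_0)$. We write $(w)_x=w(w+1)\cdots(w+x-1)$.

Let $\NB(w,\lambda)$ be the law with mass function $\frac{(w)_x}{x!}\lambda^x(1+\lambda)^{-w-x}$, $x\in\mathbb N_0$. It is the Poisson law with random mean $\lambda\xi$, where $\xi$ is Gamma with shape $w$ and unit scale ($\xi=0$ if $w=0$). Its mean is $w\lambda$ and its variance is $w\lambda(1+\lambda)$. For a scenario $J$ put
$$b=\one(J\ne2),\quad \chi_1=\one(J\ne3),\quad\chi_2=\one(J\ne1),\quad w_r=1-\chi_r+\delta_rb.$$
Thus $b$ indicates a birth and $\chi_r$ indicates an $r$-choice. The newborn node has degrees $1-\chi_r$ and weights $w_r$, and $w_r=0$ if there is no birth.

Fix $n$. For $0<t\le n$ put
$$\lambda_{r,t}=(n/t)^{c_r}-1,\qquad \theta_t=1-t/n,$$
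so that $c_r\theta_t\le\lambda_{r,t}/(1+\lambda_{r,t})\le\theta_t$. Let $Q_t$ be the law of $(J,X_1,X_2)$, where $J$ is a scenario and, given $J$, the $X_r$ are independent $\NB(w_r,\lambda_{r,t})$. We identify a function $f$ on $\mathbb N_0^2$ with the function
$$b\,f(1-\chi_1+X_1,\,1-\chi_2+X_2)$$
of $(J,X_1,X_2)$, and a set with its indicator. In this notation the mixture representation in \citet[Section 4]{SRTDWW} reads
\begin{equation}\label{e:mu}
n\mu(f)=\int_0^nQ_tf\,dt .
\end{equation}
We may take \eqref{e:mu} as the definition of $\mu$, since Theorem~\ref{t:bern} shows again that it is the limit. Given $J$, let $\xi_1,\xi_2$ be independent Gamma variables with shapes $w_1,w_2$. The tail measure is
\begin{equation}\label{e:nu}
\nu=\int_0^\infty P\bigl(b=1,\ (s^{-c_1}\xi_1,s^{-c_2}\xi_2)\in\cdot\,\bigr)\,ds .
\end{equation}
For positive offsets it is the measure $\gamma V_1+\alpha V_2$ of that paper. Its marginal tails are $\nu(x_r>y)=K_ry^{-1/c_r}$, where $K_r=E\xi_r^{1/c_r}$.

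For $t<n$ define the scores
$$\phi_{0,t}=\frac{b-\kappa}{\beta\kappa}\quad(\phi_{0,t}=0\text{ if }\beta=0),\qquad \phi_{r,t}=\frac{X_r-w_r\lambda_{r,t}}{\lambda_{r,t}},\quad r=1,2 .$$
The first is bounded, and the other two satisfy $Q_t\phi_{r,t}^2\le C/\theta_t$.

\begin{lemma}\label{l:Q}
Let $|f|\le1$ and $\Lambda=1+n\mu(f^2)$. For $0<s\le t<n$,
\begin{equation}\label{e:harnack}
Q_t\le(t/s)^CQ_s,\qquad |\partial_tQ_tf|\le\frac{C(Q_tf^2)^{1/2}}{t\,\theta_t^{1/2}} .
\end{equation}
Moreover,
\begin{equation}\label{e:riemann}
\sum_{m=1}^n\Bigl|Q_mf-\int_{m-1}^mQ_tf\,dt\Bigr|\le C\log(2+\Lambda),\qquad \sum_{m=1}^nQ_mf^2\le C\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
The logarithmic derivative of the mass function of $Q_t$ is $-(c_1\phi_{1,t}+c_2\phi_{2,t})/t$. Since $\phi_{r,t}\ge-w_r$, it is at most $C/t$. This and the Cauchy--Schwarz inequality give \eqref{e:harnack}.

The first sum in \eqref{e:riemann} is at most $2+\int_1^n|\partial_tQ_tf|\,dt$. The range $t\ge n/2$ contributes $O(1)$, and the range $t\le\Lambda\wedge(n/2)$ contributes $O(\log(2+\Lambda))$. By \eqref{e:mu}, the rest contributes at most $C(\Lambda\int_\Lambda^\infty t^{-2}dt)^{1/2}=C$. The second bound follows by applying the first to $f^2$.
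\end{proof}

\section{The conditional distribution of in-degree and out-degree}\label{sec:cond}

Let $m_0=\lceil2n_0+16(1+\delta_1+\delta_2)\rceil$ and fix $n>m_0$. For $n_0<m\le n$, define $b_m,\chi_{r,m},w_{r,m}$ from $J_m$. The node born at step $m$, if there is one, is called node $m$. Let $X_{r,m}$ be the number of $r$-choices up to step $n$ that select it, with $X_{r,m}=0$ if $b_m=0$. Put
$$Y_m=(J_m,X_{1,m},X_{2,m}),\qquad \G_m=\sigma\bigl(N(n),Y_{m+1},\dots,Y_n\bigr).$$
These $\sigma$-fields increase as $m$ decreases, and all martingales in this section and the next run in that direction. Let $P_m$ be the conditional law of $Y_m$ given $\G_m$.

The number of $r$-choices in steps $m+1,\dots,n$ that select a node of $G(m)$ is $R_{r,m}=\sum_{l=m+1}^n(\chi_{r,l}-X_{r,l})$. Put $V_{r,m}=1+R_{r,m}/S_{r,m}$ and
$$Z_{0,m}=\frac{N(m)-N(n_0)}{m-n_0}-\kappa,\qquad Z_{r,m}=\log\frac{V_{r,m}}{1+\lambda_{r,m}},\quad r=1,2 .$$
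These variables are $\G_m$-measurable, and $Z_{1,n}=Z_{2,n}=0$.

\begin{lemma}\label{l:urn}
Let $m_0\le m\le n$. Given $\G_m$, the law of $J_m$ has density $1+Z_{0,m}\phi_{0,m}$ with respect to its unconditional law. Given $\G_m$ and $J_m$, the variables $X_{1,m},X_{2,m}$ are independent. Each $X_{r,m}$ is binomial with $R_{r,m}$ trials and a random success probability $\psi$, where $\psi$ is $\mathrm{Beta}(w_{r,m},S_{r,m}-w_{r,m})$ and $\psi=0$ if $w_{r,m}=0$.
\end{lemma}

\begin{proof}
For each choice made after step $m$, record the selected node if it was born after step $m$, and record the word ``old'' otherwise. Every old choice raises the total weight of the old nodes by one. Hence, given all the scenarios and $G(m)$, a record has probability
$$\prod_{r=1}^2\frac{(S_{r,m})_{R_{r,m}}\prod_{l>m}(w_{r,l})_{X_{r,l}}}{\prod_{l>m:\,\chi_{r,l}=1}S_{r,l-1}} .$$
This depends on the first $m$ steps only through $N(m)$. So, given $N(m)$, the later scenarios and the record, $J_{n_0+1},\dots,J_m$ are distributed as independent scenarios conditioned on their number of births. In particular $b_m=1$ with probability $\kappa+Z_{0,m}$, which gives the first claim.

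Now also record which of the old $r$-choices select node $m$, and suppose that $x$ of them do. The factor $(S)_R$ is then replaced by $(w)_x(S-w)_{R-x}$. This gives the beta-binomial law, separately for $r=1$ and $r=2$. The laws obtained depend only on $J_m$ and on $\G_m$-measurable quantities.
\end{proof}

For $m_0\le m<n$ we measure the distance between $P_m$ and $Q_m$ by
$$\Xi_m=m^{-1/2}+|Z_{0,m}|+\theta_m^{-1/2}\bigl(|Z_{1,m}|+|Z_{2,m}|\bigr).$$

\begin{lemma}\label{l:lr}
There is $\varepsilon_0\in(0,1)$ such that on the event $\{\Xi_m\le\varepsilon_0\}$,
\begin{equation}\label{e:lr}
\Bigl\|\frac{dP_m}{dQ_m}-1-\sum_{r=0}^2Z_{r,m}\phi_{r,m}\Bigr\|_{L^2(Q_m)}\le C\,\Xi_m^2 .
\end{equation}
Consequently, if $|f|\le1$, then on the whole probability space
\begin{equation}\label{e:lrf}
\Bigl|P_mf-Q_mf-\sum_{r=0}^2Z_{r,m}Q_m(f\phi_{r,m})\Bigr|\le C\bigl(\Xi_m^2(Q_mf^2)^{1/2}+\Xi_m^3\bigr).
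\end{equation}
\end{lemma}

\begin{proof}
Fix $r\in\{1,2\}$ and a value of $J_m$, and omit the subscripts $r,m$. We may assume $w>0$. Put $S'=S-w-1\ge m/2$ and $\lambda'=R/S'$. Then $\lambda'\le C\lambda$. For $m\le n/2$ this follows from $|Z|\le1$, and for $m>n/2$ it follows from $R\le n-m$. Since $R/S=(1+\lambda)e^Z-1$ and $\lambda'-R/S=O(\lambda/m)$,
\begin{equation}\label{e:lam}
\frac{\lambda'-\lambda}{1+\lambda}=Z+O(\theta\,\Xi^2).
\end{equation}
So $z=(\lambda'-\lambda)/\sqrt{\lambda(1+\lambda)}$ is $O(\Xi)$, and $|z|\le1/2$ if $\varepsilon_0$ is small.

Let $\ell_2$ be the density of $\NB(w,\lambda')$ with respect to $\NB(w,\lambda)$. Comparing mass functions gives
\begin{equation}\label{e:tilt}
\ell_2^2\cdot\NB(w,\lambda)=(1-z^2)^{-w}\,\NB(w,\lambda''),\qquad \lambda''=\frac{(\lambda')^2}{\lambda(1-z^2)}\le C\lambda' .
\end{equation}
In $L^2(\NB(w,\lambda))$ the function $\frac{\lambda'-\lambda}{1+\lambda}\phi$ is centered. Its squared norm and its inner product with $\ell_2$ both equal $wz^2$. Therefore
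$$\Bigl\|\ell_2-1-\frac{\lambda'-\lambda}{1+\lambda}\,\phi\Bigr\|^2=(1-z^2)^{-w}-1-wz^2\le Cz^4 .$$
With \eqref{e:lam}, this gives $\|\ell_2-1-Z\phi\|\le C\Xi^2$.

Next let $\ell_1$ be the density of the beta-binomial law with respect to $\NB(w,\lambda')$. If $R=0$ then $\ell_1=1$. Otherwise $\ell_1(x)=0$ for $x>R$, and
$$\frac{\ell_1(x)}{\ell_1(0)}=\prod_{l=0}^{x-1}\Bigl(1-\frac{lS'}{R(S'+R-l)}\Bigr),\qquad x\le R+1 ,$$
where every factor lies in $[0,1]$. It follows that for all $x\in\mathbb N_0$,
\begin{equation}\label{e:ell1}
0\le1-\frac{\ell_1(x)}{\ell_1(0)}\le\frac{8x(x-1)S'}{R(S'+R)}=\frac{8x(x-1)}{S'\lambda'(1+\lambda')} .
\end{equation}
Indeed, for $x-1\le R/2$ we add up the subtracted terms, and for $x-1>R/2$ the right side is at least one. Under both $\NB(w,\lambda')$ and $\NB(w,\lambda'')$, the $L^2$ norm of $x(x-1)$ is at most $C\lambda'(1+\lambda')$. Integrating \eqref{e:ell1} against the first law gives $\ell_1(0)=1+O(1/m)$; here $m\ge\varepsilon_0^{-2}$ is large. Using the second law and \eqref{e:tilt}, we get $\|(\ell_1-1)\ell_2\|\le C/m$ in $L^2(\NB(w,\lambda))$.

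Thus $\ell_1\ell_2=1+Z\phi+O(\Xi^2)$ in $L^2$. By Lemma~\ref{l:urn}, $dP_m/dQ_m$ is the product of $1+Z_{0,m}\phi_{0,m}$ and the two functions $\ell_1\ell_2$ for $r=1,2$. The latter are independent given $J$, so the cross terms are $O(\Xi_m^2)$ in $L^2$. This proves \eqref{e:lr}, and with it \eqref{e:lrf} on $\{\Xi_m\le\varepsilon_0\}$. Off this event the left side of \eqref{e:lrf} is at most $2+C\Xi_m\le C\Xi_m^3$.
\end{proof}

It remains to describe how the $Z_{r,m}$ evolve. For $m_0<l\le n$ and $r=0,1,2$ put
$$\zeta_{r,l}=l\bigl(Z_{r,l-1}-E[Z_{r,l-1}\mid\G_l]\bigr).$$
Define also, for $r=1,2$,
$$\tau_r=\frac1{\sigma_r}\Bigl(\frac{1-\pi_r}\kappa+c_r\delta_r\Bigr),\qquad \eta_{0,l}=-b,\qquad\eta_{r,l}=\frac1{\sigma_r}\Bigl(\delta_rb-\frac{X_r+w_r}{1+\lambda_{r,l}}\Bigr).$$
The $\eta_{r,l}$ are functions of $(J,X_1,X_2)$.

\begin{lemma}\label{l:Z}
Let $p\ge1$ and $m_0\le m<n$.
\begin{enumerate}[(i)]
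\item We have $E[e^{|\zeta_{r,l}|/C}\mid\G_l]\le2$. For every nonrandom sequence $u$,
$$\Bigl\|\sum_lu_l\zeta_{r,l}\Bigr\|_p\le C\bigl(\sqrt p\,\|u\|_{\ell^2}+p\|u\|_{\ell^\infty}\bigr).$$
\item We have $Z_{0,m}=Z_{0,n}+\sum_{l=m+1}^n\zeta_{0,l}/l$. For $r=1,2$,
$$Z_{r,m}=\sum_{l=m+1}^n\frac{\zeta_{r,l}-\tau_rZ_{0,l}}l+\rho_{r,m},\qquad\|\rho_{r,m}\|_p\le\frac{Cp\,\theta_m}m .$$
\item For $r=1,2$, $\|Z_{r,m}\|_p\le C(\sqrt{p\theta_m/m}+p/m)$. If $p\le3\min(m,n-m)$, then $\|\Xi_m\|_p\le C\sqrt{p/m}$.
\item For $m_0<l<n$, on $\{\Xi_l\le\varepsilon_0\}$, $\|\zeta_{r,l}-(\eta_{r,l}-P_l\eta_{r,l})\|_{L^2(P_l)}\le C\Xi_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $Z_{0,l-1}-Z_{0,l}=-(b_l-P_lb)/(l-n_0-1)$, which gives the bound on the exponential moment, (ii) and (iv) for $r=0$. Hoeffding's inequality gives
\begin{equation}\label{e:Z0}
\|Z_{0,l}\|_p\le C\sqrt{p/l}.
\end{equation}

Let $r\in\{1,2\}$ and omit this subscript. The nodes of $G(l)$ have total weight $S_lV_l$ at time $n$. Therefore
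$$S_{l-1}V_{l-1}=S_lV_l(1-B_l),\qquad B_l=\frac{X_l+w_l}{S_l+R_l} .$$
In the notation of Lemma~\ref{l:urn}, $B_l$ is the conditional mean of $\psi$ given $X_l$. Put $T_l=-S_l\log(1-B_l)$. By Jensen's inequality and $S_l\ge16w_l$,
\begin{equation}\label{e:T}
E[e^{T_l/4}\mid\G_l,J_l]\le E(1-\psi)^{-S_l/4}=\frac{\Gamma(S_l)\,\Gamma(3S_l/4-w_l)}{\Gamma(S_l-w_l)\,\Gamma(3S_l/4)}\le C .
\end{equation}
Now
$$Z_{l-1}-Z_l=c\log(1-1/l)+\log(S_l/S_{l-1})-T_l/S_l ,$$
so $l|Z_{l-1}-Z_l|\le C+T_l$. This proves the first part of (i). It implies $E[e^{t\zeta_{r,l}}\mid\G_l]\le e^{Ct^2}$ for $|t|\le1/C$. Iterating this bound over $l$ gives the second part.

We have $S_l-S_{l-1}=\chi_l+w_l=1+\delta b_l$ and $0\le T_l-S_lB_l\le T_l^2/S_l$. Also $S_l=l(\sigma+\delta Z_{0,l})+O(1)$, with $\sigma+\delta Z_{0,l}\ge1$. Hence
\begin{equation}\label{e:incr}
l(Z_{l-1}-Z_l)=-c+\frac{\chi_l+w_l-S_lB_l}{\sigma+\delta Z_{0,l}}+O\Bigl(\frac{1+T_l^2}l\Bigr).
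\end{equation}
Since $S_lB_l=e^{-Z_l}(X_l+w_l)/(1+\lambda_l)\le T_l$, (iv) follows.

By Lemma~\ref{l:urn}, $E[S_lB_l\mid\G_l,J_l]=w_l$ and $P_l\chi=\pi-(1-\pi)Z_{0,l}/\kappa$. So the conditional mean of \eqref{e:incr} is $-\tau Z_{0,l}+O(Z_{0,l}^2+1/l)$. Summing over $l$, and using \eqref{e:Z0} and $\sum_{l=m+1}^nl^{-2}\le\theta_m/m$, we obtain (ii).

The first part of (iii) follows from (i), (ii), \eqref{e:Z0} and $\sum_{l=m+1}^nl^{-3/2}\le2\theta_m/\sqrt m$. The second part follows from the first, because $\min(m,n-m)\le2m\theta_m$.
\end{proof}

\section{Concentration and asymptotic normality of the degree counts}\label{sec:counts}

Write $N_n(f)=\sum_vf(D_1(v,n),D_2(v,n))$. We first express $N_n(f)-n\mu(f)$ as a martingale plus a small remainder.

For a sequence $y=(y_m)_{m\le n}$ put $(\Hd y)_l=l^{-1}\sum_{m<l}y_m$, $l\le n$. Then
\begin{equation}\label{e:hardy}
\|\Hd y\|_{\ell^q}+\|\Hd(\theta^{-1/2}y)\|_{\ell^q}\le C\|y\|_{\ell^q},\qquad q=2,\infty .
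\end{equation}
For $q=\infty$ this follows from $\int_0^l\theta_t^{-1/2}dt\le2l$. For $q=2$, Hardy's inequality handles $\Hd y$ and the part of $\theta^{-1/2}y$ with $m\le n/2$. By the Cauchy--Schwarz inequality, the part with $m>n/2$ has squared norm at most $4n^{-2}\|y\|_{\ell^2}^2\sum_{m<n}(n-m)/\theta_m\le4\|y\|_{\ell^2}^2$.

Let $|f|\le1$ and $\Lambda=1+n\mu(f^2)$. Fix an integer $p\ge1$ and let $I=\{m:m_0+p\le m\le n-p\}$. Define the nonrandom sequences
\begin{gather*}
g_{r,m}=\one_I(m)\,Q_m(f\phi_{r,m})\quad(r=0,1,2),\\
u_1=\Hd g_1,\quad u_2=\Hd g_2,\quad a=g_0-\tau_1u_1-\tau_2u_2,\quad u_0=\Hd a,
\end{gather*}
and put $y_m=(Q_mf^2+\sum_ru_{r,m}^2)^{1/2}$. We have $g_{0,m}^2\le CQ_mf^2$, and $g_{r,m}^2\le CQ_mf^2/\theta_m$ for $r=1,2$. So \eqref{e:riemann} and \eqref{e:hardy} give
\begin{equation}\label{e:y}
y_m\le C,\qquad\sum_m(y_m^2+a_m^2)\le C\Lambda .
\end{equation}
Use the first bound for $m\le\Lambda$, and the second with H\"older's inequality for $m>\Lambda$. This gives
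\begin{equation}\label{e:ysum}
\sum_{m\ge p}\frac{y_m}m\le C\log(2+\Lambda/p),\qquad\sum_m\frac{y_m^{3/2}}{\sqrt m}\le C\sqrt\Lambda .
\end{equation}

\begin{lemma}\label{l:lin}
With the notation above,
\begin{align}
N_n(f)-n\mu(f)&=\sum_{m\in I}\bigl(f(Y_m)-P_mf\bigr)+\sum_{m\in I}(P_mf-Q_mf)+O\bigl(p+\log(2+\Lambda)\bigr),\label{e:dec1}\\
\sum_{m\in I}(P_mf-Q_mf)&=Z_{0,n}\sum_ma_m+\sum_{r=0}^2\sum_{m_0<m\le n}u_{r,m}\zeta_{r,m}+\mathcal R,\label{e:dec2}
\end{align}
where $\|\mathcal R\|_p\le Cp\log(2+\Lambda/p)$. In particular,
\begin{equation}\label{e:pred}
\Bigl\|\sum_{m\in I}(P_mf-Q_mf)\Bigr\|_p\le C\bigl(\sqrt{p\Lambda}+p\bigr).
\end{equation}
\end{lemma}

\begin{proof}
There are $O(p)$ nodes that were not born at a step in $I$, so \eqref{e:dec1} follows from \eqref{e:riemann}. By \eqref{e:lrf} and Lemma~\ref{l:Z}(iii), the left side of \eqref{e:dec2} equals $\sum_{r,m}g_{r,m}Z_{r,m}$ up to an error whose $L^p$ norm is at most
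$$C\sum_{m\ge p}\Bigl(\frac pm\,y_m+\Bigl(\frac pm\Bigr)^{3/2}\Bigr)\le Cp\log(2+\Lambda/p).$$
For $r=1,2$, insert Lemma~\ref{l:Z}(ii) and change the order of summation:
$$\sum_mg_{r,m}Z_{r,m}=\sum_lu_{r,l}(\zeta_{r,l}-\tau_rZ_{0,l})+\sum_mg_{r,m}\rho_{r,m}.$$
The last sum has norm at most $Cp\sum_{m\ge p}y_m/m$. The terms that involve $Z_0$, including those with $r=0$, add up to
$$\sum_la_lZ_{0,l}=Z_{0,n}\sum_la_l+\sum_lu_{0,l}\zeta_{0,l}.$$
This proves \eqref{e:dec2}. Finally, \eqref{e:pred} follows from \eqref{e:Z0}, \eqref{e:y}, Lemma~\ref{l:Z}(i) and $|\sum_la_l|\le\sqrt n\|a\|_{\ell^2}$.
\end{proof}

\begin{theorem}\label{t:bern}
There is a constant $C$ such that for all $n\ge n_0$, all $f:\mathbb N_0^2\to[-1,1]$ and all $x\ge1$,
$$P\Bigl(|N_n(f)-n\mu(f)|>C\bigl(\sqrt{x\,n\mu(f^2)}+x\bigr)\Bigr)\le e^{-x}.$$
Consequently, for all $p\ge1$,
\begin{equation}\label{e:mom}
\|N_n(f)-n\mu(f)\|_p\le C\bigl(\sqrt{p\,n\mu(f^2)}+p\bigr).
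\end{equation}
\end{theorem}

\begin{proof}
The case $n\le m_0$ is trivial. Otherwise take $p=\lceil x\rceil+2$. Apply \eqref{e:pred} and Markov's inequality to $f$ and to $f^2$. Outside an event of probability $2e^{-p}$,
$$\Bigl|\sum_{m\in I}(P_mf-Q_mf)\Bigr|\le C\bigl(\sqrt{p\Lambda}+p\bigr),\qquad\sum_{m\in I}P_mf^2\le v:=C(\Lambda+p).$$
The first sum in \eqref{e:dec1} is a martingale $M$ with increments bounded by $2$. Its predictable variation $\langle M\rangle$ is at most $\sum_IP_mf^2$. The inequality of \cite{F} states that
$$P\bigl(|M|\ge t,\ \langle M\rangle\le v\bigr)\le2\exp\bigl(-t^2/(2v+4t)\bigr).$$
This is at most $2e^{-p}$ when $t$ is a large multiple of $\sqrt{p\Lambda}+p$. Since $4e^{-p}\le e^{-x}$, the tail bound follows from \eqref{e:dec1}. Integrating it gives \eqref{e:mom}.
\end{proof}

For the central limit theorem we take $p=1$ in the definitions above and put
\begin{equation}\label{e:sn}
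L_m=f+\sum_{r=0}^2u_{r,m}\eta_{r,m},\qquad s_n^2(f)=\frac{\beta\kappa}n\Bigl(\sum_ma_m\Bigr)^2+\sum_{m\in I}\Var_{Q_m}L_m .
\end{equation}
By \eqref{e:y}, $s_n^2(f)\le C\Lambda$.

\begin{prop}\label{p:clt}
Let $|f_n|\le1$. Suppose that $\Lambda=1+n\mu(f_n^2)\to\infty$ and $s_n^2(f_n)/\Lambda\to s^2$ along a sequence of values of $n$. Then $\Lambda^{-1/2}(N_n(f_n)-n\mu(f_n))\Rightarrow N(0,s^2)$ along that sequence.
\end{prop}

\begin{proof}
Write $f=f_n$ and $d_m=f(Y_m)-P_mf+\sum_ru_{r,m}\zeta_{r,m}$. By Lemma~\ref{l:lin},
\begin{equation}\label{e:mart}
N_n(f)-n\mu(f)=Z_{0,n}\sum_ma_m+\sum_{m\in I}d_m+O_P\bigl(\log(2+\Lambda)\bigr).
\end{equation}
We compare $v_m=E[d_m^2\mid\G_m]$ with $\Var_{Q_m}L_m$.

Suppose that $\Xi_m\le\varepsilon_0$. By \eqref{e:lr}, $|P_m\varphi-Q_m\varphi|\le C\Xi_m\|\varphi\|_{L^2(Q_m)}$ for every $\varphi\in L^2(Q_m)$. Under $Q_m$ we have $\|L_m-f\|_4\le Cy_m$ and $\|f\|_4\le y_m^{1/2}$. Hence $\|L_m^2-f^2\|_2\le Cy_m^{3/2}$ and $\|L_m\|_2\le Cy_m$. Taking $\varphi=L_m^2-f^2$ and $\varphi=L_m$ gives
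$$\bigl|\Var_{P_m}L_m-\Var_{Q_m}L_m-(P_mf^2-Q_mf^2)\bigr|\le C\Xi_my_m^{3/2}.$$
Taking $\varphi=f^2$ then gives $\Var_{P_m}L_m\le C(y_m+\Xi_m)^2$. By Lemma~\ref{l:Z}(iv), $|v_m^{1/2}-(\Var_{P_m}L_m)^{1/2}|\le Cy_m\Xi_m$. Altogether,
$$\bigl|v_m-\Var_{Q_m}L_m-(P_mf^2-Q_mf^2)\bigr|\le C\bigl(\Xi_my_m^{3/2}+\Xi_m^2y_m+\Xi_m^3\bigr).$$
This also holds when $\Xi_m>\varepsilon_0$, because the left side is bounded.

Sum over $m$, and use \eqref{e:ysum}, Lemma~\ref{l:Z}(iii) and \eqref{e:pred} for $f^2$. We obtain the first of the two bounds
$$E\Bigl|\sum_{m\in I}(v_m-\Var_{Q_m}L_m)\Bigr|\le C\sqrt\Lambda,\qquad \sum_{m\in I}Ed_m^4\le C\sum_{m\in I}(EP_mf^2+y_m^4)\le C\Lambda .$$
The second uses Lemma~\ref{l:Z}(i). By Markov's inequality, the two quantities remain $o(\Lambda)$ and $o(\Lambda^2)$ conditionally on $\G_n=\sigma(N(n))$, except for values of $N(n)$ of total probability $o(1)$.

A martingale array is asymptotically normal if its conditional variances add up to a constant in the limit and Lyapunov's condition holds \citep[Corollary 3.1]{HH}. Pass to a subsequence along which both terms of $s_n^2(f)/\Lambda$ converge, and apply this theorem conditionally on $N(n)$. It shows that $\Lambda^{-1/2}\sum_Id_m$ is asymptotically normal and asymptotically independent of $\sqrt nZ_{0,n}$. The latter converges to $N(0,\beta\kappa)$. Now \eqref{e:mart} gives the claim.
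\end{proof}

The variance cannot degenerate for a set of small mass, whatever its shape.

\begin{theorem}\label{t:sets}
Let $A_n\subset\mathbb N_0^2$ satisfy $\mu(A_n)\to0$ and $n\mu(A_n)\to\infty$. Then
$$\frac{N_n(A_n)-n\mu(A_n)}{(\Var N_n(A_n))^{1/2}}\Rightarrow N(0,1),$$
and $C^{-1}n\mu(A_n)\le\Var N_n(A_n)\le Cn\mu(A_n)$ for all large $n$.
\end{theorem}

\begin{proof}
Write $A=A_n$. It suffices to show that $s_n^2(A)\ge n\mu(A)/C$ for large $n$. Indeed, Proposition~\ref{p:clt} then gives normality with the normalization $s_n(A)$, and \eqref{e:mom} gives the uniform integrability needed for $\Var N_n(A)\sim s_n^2(A)$.

Let $m\le n/2$, condition on $J$, and put $q=Q_m(A\mid J)$. Then $L_m$ is $\one_A$ plus an affine function of the independent variables $X_1,X_2$. Those $X_r$ that are not identically zero have bounded standardized fourth moments, because $\lambda_{r,m}\ge1/C$. By H\"older's inequality, the covariance of $\one_A$ with a standardized $X_r$ is at most $Cq^{3/4}$ in absolute value. Thus $\Var_{Q_m}(L_m\mid J)\ge q(1-q)-Cq^{3/2}$. Since $q\le CQ_m(A)$, there is a constant $q_0>0$ such that
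\begin{equation}\label{e:lower}
\Var_{Q_m}L_m\ge Q_m(A)/2\qquad\text{if }m\le n/2\text{ and }Q_m(A)\le q_0 .
\end{equation}

Let $t_*=\sup\{t\le n/2:Q_t(A)\ge q_0\}$, with $\sup\emptyset=0$. By the first bound in \eqref{e:harnack}, $tQ_t(A)\le C\int_{t/2}^tQ_s(A)\,ds\le Cn\mu(A)$. Hence $t_*\le n/4$ for large $n$. If $t_*>0$, the second bound in \eqref{e:harnack} gives $Q_t(A)\ge q_0/2$ on $[t_*,(1+1/C)t_*]$. Therefore
$$\int_0^{t_*}Q_t(A)\,dt\le t_*\le C\int_{t_*}^{n/2}Q_t(A)\,dt,\qquad\int_{n/2}^nQ_t(A)\,dt\le C\int_{n/4}^{n/2}Q_t(A)\,dt,$$
where the last inequality uses $Q_{2t}\le CQ_t$. So $\int_{t_*}^{n/2}Q_t(A)\,dt\ge n\mu(A)/C$. Now \eqref{e:lower} and \eqref{e:riemann} complete the proof.
\end{proof}

\begin{remark}
If $n\mu(A_n)$ is bounded, then $N_n(A_n)$ is integer valued with bounded variance and cannot be asymptotically normal. So the condition $n\mu(A_n)\to\infty$ is necessary. The sets may be single points $(i_n,j_n)$, and they may go to infinity in any direction, including directions that $\nu$ does not charge. In particular, $N_n(\{(i_n,j_n)\})$ is asymptotic in probability to $n\mu(\{(i_n,j_n)\})$ whenever the latter diverges.
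\end{remark}

\section{Joint regular variation of the observed in-degrees and out-degrees}\label{sec:rv}

We first describe the Gaussian limit. Let $\Hc g(s)=s^{-1}\int_0^sg(t)\,dt$. For $f\in L^2(\nu)$ and $s>0$ put $F_s=b\,f(s^{-c_1}\xi_1,s^{-c_2}\xi_2)$, and define
\begin{gather}
\bar g_r(s)=E[F_s(\xi_r-w_r)],\qquad \bar a(s)=\kappa^{-1}EF_s-\tau_1\Hc\bar g_1(s)-\tau_2\Hc\bar g_2(s),\nonumber\\
L_f(s)=F_s+\sum_{r=1}^2\frac{\delta_rb-\xi_r}{\sigma_r}\,\Hc\bar g_r(s)-b\,\Hc\bar a(s),\nonumber\\
\Sigma(f,f')=\int_0^\infty\Cov\bigl(L_f(s),L_{f'}(s)\bigr)\,ds .\label{e:Sigma}
\end{gather}
By \eqref{e:nu} and Hardy's inequality, $\Sigma(f,f)\le C\nu(f^2)$. Let $\W$ be the centered Gaussian process on $L^2(\nu)$ with covariance $\Sigma$. Let $\mathcal C$ be the class of bounded Borel functions that vanish near the origin and are continuous $\nu$-almost everywhere. In this section constants may also depend on fixed test functions, sets and orders of moments.

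\begin{theorem}\label{t:main}
Let $\nu_{n,k}$ be given by \eqref{e:tem}.
\begin{enumerate}[(a)]
\item There is an event of probability one on which $\nu_{n,k_n}\vto\nu$ for every intermediate sequence $(k_n)$.
\item Let $k=k_n$ be any nonrandom intermediate sequence and put
$$\W_n=\sqrt k\,(\nu_{n,k}-\mu_{n/k}).$$
The finite-dimensional distributions of $(\W_n(f))_{f\in\mathcal C}$ converge to those of $\W$. For every $\varepsilon>0$, the process $x\mapsto\W_n(A_x)$ converges weakly in $\ell^\infty([\varepsilon,\infty]^2)$ to a continuous version of $x\mapsto\W(A_x)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove (b) in Steps 1 and 2, and (a) in Steps 3 and 4.

\emph{Step 1: finite-dimensional distributions.} By linearity it is enough to treat one $f\in\mathcal C$ with $|f|\le1$. Put $f_h(i,j)=f(i/h^{c_1},j/h^{c_2})$. Under $Q_t$ we have $\|1+X_r\|_q\le C(n/t)^{c_r}$ for each $q$. Since $f$ vanishes near the origin, Markov's inequality gives
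\begin{equation}\label{e:dom}
Q_tf_h^2\le C(1+t/k)^{-4}.
\end{equation}
If $t/k\to s\in(0,\infty)$, then under $Q_t$,
$$(J,X_1/\lambda_{1,t},X_2/\lambda_{2,t})\Rightarrow(J,\xi_1,\xi_2),$$
with all moments bounded, and $\lambda_{r,t}/h^{c_r}\to s^{-c_r}$. For almost every $s$, the function $f$ is almost surely continuous at $(s^{-c_1}\xi_1,s^{-c_2}\xi_2)$ on $\{b=1\}$. So $Q_tf_h\to EF_s$ for almost every $s$. By \eqref{e:mu} and \eqref{e:dom}, $\mu_h(f)\to\nu(f)$. This recovers \eqref{e:source}, also when an offset is zero.

Now form the sequences of Section~\ref{sec:counts} for $f_h$ and $p=1$, and evaluate them at $m=\lceil ks\rceil$. For almost every $s$ we have $g_{r,m}\to\bar g_r(s)$ for $r=1,2$, and $g_{0,m}\to EF_s/\kappa$ if $\beta>0$. If $\beta=0$ then $b\equiv1$, and neither $a$ nor $\bar a$ affects the variances. By \eqref{e:dom}, $\sum_m|g_{r,m}|\le C(k+nh^{-2})\le Ck$. Together with \eqref{e:y} this gives
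$$|u_{1,m}|+|u_{2,m}|+|a_m|\le\frac C{1+m/k},\qquad|u_{0,m}|\le\frac{C\log(2+m/k)}{1+m/k}.$$
By dominated convergence, $u_{r,m}\to\Hc\bar g_r(s)$ for $r=1,2$, and $u_{0,m}\to\Hc\bar a(s)$ if $\beta>0$. Hence $\Var_{Q_m}L_m\to\Var L_f(s)$, and these variances have an integrable majorant in $s$. The first term of $s_n^2(f_h)$ in \eqref{e:sn} is $O(k^2\log^2(2+h)/n)=o(k)$. Therefore $s_n^2(f_h)/k\to\Sigma(f,f)$.

If $\nu(f^2)>0$, then $\Lambda\sim k\nu(f^2)$ and Proposition~\ref{p:clt} gives $\W_n(f)\Rightarrow\W(f)$. If $\nu(f^2)=0$, then $\W_n(f)\to0$ by \eqref{e:mom}.

\emph{Step 2: tightness.} For $2^j\le k$, cut each axis at quantiles of the corresponding marginal of $\mu_h$ on $[\varepsilon,\infty)$. This gives at most $C4^j$ pairs of sets $B^-\subset B^+$ with $\mu_h(B^+\setminus B^-)\le2^{-j}$, such that each $A_x$ lies between the members $B_j^\pm(x)$ of some pair. Atoms cause no difficulty, since both open and closed half-lines may be used.

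By \eqref{e:mom}, $\|\W_n(B)-\W_n(B')\|_{16}\le C2^{-j/2}$ whenever $\mu_h(B\triangle B')\le3\cdot2^{-j}$. The maximum of $C16^j$ such differences therefore has $L^{16}$ norm at most $C2^{-j/4}$. At the last level $j$, where $2^j>k/2$, we use
$$|\W_n(A_x)-\W_n(B_j^-(x))|\le|\W_n(B^+_j(x)\setminus B_j^-(x))|+2\sqrt k\,2^{-j}.$$
Chaining through the sets $B_j^-(x)$ gives, for each fixed $j$ and large $n$,
$$\Bigl\|\sup\bigl\{|\W_n(A_x)-\W_n(A_{x'})|:\mu_h(A_x\triangle A_{x'})\le2^{-j}\bigr\}\Bigr\|_{16}\le C2^{-j/4}.$$
The marginal tails of $\mu_h$ converge uniformly on $[\varepsilon,\infty]$ to $K_ry^{-1/c_r}$. So the process is asymptotically equicontinuous for the metric $\sum_r|x_r^{-1/c_r}-(x_r')^{-1/c_r}|$, in which $[\varepsilon,\infty]^2$ is compact. With Step 1, this proves (b).

\emph{Step 3: the scaled degrees stabilize uniformly.} Fix $r$ and omit it. Put $M_v(n)=D(v,n)/n^c$, with $M_v(n)=0$ if $v$ is not a node of $G(n)$. We claim that almost surely, for all large $n$,
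\begin{equation}\label{e:stab}
\sup_v\,\sup_{l\ge n}|M_v(l)-M_v(n)|\le n^{-c/4}.
\end{equation}

Fix $q>2/c$. By Lemma~\ref{l:Z}(iii) and the exponential series, there is $m_1=m_1(q)$ such that $Ee^{qZ_m}\le C$ for $m\ge m_1$. That is, $\|V_m\|_q\le C(n/m)^c$. The nodes of $G(m_1)$ have degree at most $S_{m_1}V_{m_1}$ in $G(n)$, and $X_m\le V_mT_m$. By \eqref{e:T}, $E\max_vD(v,n)^q\le C\sum_m(n/m)^{cq}$. Hence
\begin{equation}\label{e:max}
\sup_n\bigl\|\max_vM_v(n)\bigr\|_q<\infty\qquad\text{for every }q .
\end{equation}

Now run time forward. At step $l+1$ the degree of an existing node $v$ increases by one with probability $\pi(D(v,l)+\delta)/S_l$, and $\pi/S_l=c/l+O(|Z_{0,l}|/l+l^{-2})$. So $M_v(l+1)-M_v(l)$ has conditional mean
$$O\bigl(M_v(l)(|Z_{0,l}|/l+l^{-2})+l^{-1-c}\bigr)$$
and conditional variance $O((1+M_v(l))l^{-1-c})$. It differs from its conditional mean by at most $l^{-c}$, and the jump at the birth of $v$ obeys the same bound.

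Burkholder's inequality bounds the $L^q$ norm of the maximum of a martingale by a constant times $\|\langle M\rangle^{1/2}\|_q$ plus the $L^q$ norm of the largest increment \citep[Theorem 2.11]{HH}. With \eqref{e:Z0} and \eqref{e:max} it gives
$$\Bigl\|\max_{n\le l\le2n}|M_v(l)-M_v(n)|\Bigr\|_q\le Cn^{-c/2},$$
uniformly over the $O(n)$ possible labels $v$. The maximum over $v$ thus has norm at most $Cn^{1/q-c/2}$. Take $q$ large. By the Borel--Cantelli lemma, this maximum is eventually below $n^{-c/3}$ along $n=2^j$. Summing over $j$ proves \eqref{e:stab}.

\emph{Step 4: almost sure convergence.} By \eqref{e:dom}, $\sup_{h\ge1}\mu_h(A_x)<\infty$. Apply Theorem~\ref{t:bern} at level $3\log n$, take a union bound over $k$, and use the Borel--Cantelli lemma. Almost surely, for all $x$ with positive rational or infinite coordinates,
\begin{equation}\label{e:poly}
\max_{n^{1/8}\le k\le n}|\nu_{n,k}(A_x)-\mu_{n/k}(A_x)|\to0 .
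\end{equation}
Work on the event where \eqref{e:stab} and \eqref{e:poly} hold, and let $k=k_n$ be any intermediate sequence. Along the indices with $k\ge n^{1/8}$, \eqref{e:poly} and \eqref{e:source} give $\nu_{n,k}(A_x)\to\nu(A_x)$. By monotonicity and continuity this extends to all $x$.

Along the other indices put $n'=k^8<n$. The argument just given shows that $\nu_{n',k}(A_x)\to\nu(A_x)$ for all $x$. The $r$th coordinate of the atom of $\nu_{n,k}$ that belongs to $v$ is $k^{c_r}M_v(n)$. By \eqref{e:stab}, it differs from $k^{c_r}M_v(n')$ by at most $k^{-c_r}$, uniformly in $v$. Hence $\nu_{n,k}(A_x)\to\nu(A_x)$ along these indices too. This proves (a).
\end{proof}

\begin{remark}
The range of $k$ is exact. If $k$ stays bounded along a subsequence, then $\nu_{n,k}$ takes values in $k^{-1}\mathbb N_0$, while $\nu(A_x)$ takes every positive value. If $n/k$ stays bounded along a subsequence, then the atoms of $\nu_{n,k}$ lie on a lattice whose mesh does not vanish. In neither case can $\nu_{n,k}$ converge to $\nu$.

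Since the null set in (a) does not depend on the sequence, $k_n$ may be chosen from the data. The almost sure convergence of the scaled degrees of fixed nodes, which \eqref{e:stab} makes uniform, is known in related models; see \cite{M} and \cite{JZ}.
\end{remark}

\subsection{The Hill estimators}
Let $D_{r,(1)}\ge D_{r,(2)}\ge\cdots$ be the ordered degrees in $G(n)$, and put
$$\hat c_r(k,n)=\frac1k\sum_{i=1}^k\log\frac{D_{r,(i)}}{D_{r,(k+1)}} .$$
We assume $K_r>0$, which is the condition for the marginal to have a power tail. For $r=1$ it reads $\gamma+\alpha\delta_1>0$, and for $r=2$ it reads $\alpha+\gamma\delta_2>0$.

\begin{corollary}\label{c:hill}
\begin{enumerate}[(a)]
\item With probability one, $\hat c_r(k_n,n)\to c_r$ for every intermediate sequence.
\item If $k\to\infty$ is nonrandom and $k=o(n^{2c_r/(1+2c_r)})$, then
$$\sqrt k\,\bigl(\hat c_r(k,n)-c_r\bigr)\Rightarrow\W(f_r),\qquad f_r(x)=\Bigl(\log\frac{x_r}{K_r^{c_r}}-c_r\Bigr)\one\bigl(x_r>K_r^{c_r}\bigr).$$
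If the hypotheses hold for both $r=1$ and $r=2$, the convergence is joint.
\end{enumerate}
\end{corollary}

\begin{proof}
Omit $r$, and abbreviate the set $\{x_r>y\}$ by $y$. Put $\hat y=D_{(k+1)}/h^c$ and $y_*=K^c$. As in \citet[Theorem 4.2]{R07}, we use the identity
\begin{equation}\label{e:hillint}
\hat c(k,n)=\int_{\hat y}^\infty\nu_{n,k}(y)\,\frac{dy}y .
\end{equation}

(a) By Theorem~\ref{t:main}(a), $\hat y\to y_*$, and $\nu_{n,k}(y)\to Ky^{-1/c}$ locally uniformly. The same theorem provides a random $k_0$ such that $\nu_{n,k'}(1)\le K+1$ whenever $k_0\le k'\le n/k_0$. Taking $k'=\max(k_0,\lceil ky^{-1/c}\rceil)$ gives
$$\nu_{n,k}(y)\le(K+1)(y^{-1/c}+k_0/k)$$
for $y\ge1$ and large $n$. By \eqref{e:stab}, $\sup_{v,n}M_v(n)<\infty$ almost surely, so $\nu_{n,k}(y)=0$ when $y$ exceeds a random multiple of $k^c$. The part of \eqref{e:hillint} over $(U,\infty)$, $U\ge1$, is thus at most $(K+1)cU^{-1/c}+o(1)$. Letting $U\to\infty$ gives $\hat c(k,n)\to\int_{y_*}^\infty Ky^{-1-1/c}dy=c$.

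(b) By \eqref{e:mu}, the marginal of $\mu/\kappa$ is the law of a birth process with rates $c(i+\delta)$, started at $0$ or $1$ and stopped at an independent unit exponential time. For $i\ge1$, this process passes from $i$ to $i+1$ before being stopped with probability $(i+\delta)/(i+\delta+1/c)$. So the marginal mass of $[i,\infty)$ is a constant times $\Gamma(i+\delta)/\Gamma(i+\delta+1/c)$. Consequently, uniformly in $y\ge y_*/2$,
$$\mu_h(y)=Ky^{-1/c}\bigl(1+O(h^{-c})\bigr),$$
and $h^{-c}=o(k^{-1/2})$ by the hypothesis on $k$.

We have $\nu_{n,k}(\hat y)\le1\le\nu_{n,k}(\hat y-)$. The equicontinuity in Theorem~\ref{t:main}(b) then gives $K\hat y^{-1/c}=1-k^{-1/2}\W_n(y_*)+o_P(k^{-1/2})$. Inserting this in \eqref{e:hillint},
$$\sqrt k\,\bigl(\hat c(k,n)-c\bigr)=\int_{y_*}^\infty\W_n(y)\,\frac{dy}y-c\,\W_n(y_*)+o_P(1).$$
If the integral is cut off at $U$, the two terms on the right add up to $\W_n(f^U)$, where $f^U\in\mathcal C$ and $f^U\to f_r$ in $L^2(\nu)$ as $U\to\infty$. By \eqref{e:mom},
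$$E\int_U^{k^{2c}}|\W_n(y)|\,\frac{dy}y\le C\bigl(U^{-1/(2c)}+k^{-1/2}\log k\bigr).$$
By \eqref{e:max}, $\nu_{n,k}(k^{2c})=0$ with probability tending to one. On that event the integral beyond $k^{2c}$ is $O(k^{-3/2})$. Let $n\to\infty$ and then $U\to\infty$, using Theorem~\ref{t:main}(b) and the continuity of $\Sigma$. The same argument applies to both coordinates together.
\end{proof}

\begin{remark}
For independent samples, strong consistency of the Hill estimator is known under the condition $k_n/\log\log n\to\infty$ \citep{DHM}. Part (a) needs no such condition. The upper bound on $k$ in (b) is the one that appears for the undirected model in \cite{W26}, where it is shown that ties contribute to the limit at the boundary. We make no claim about the limit law of $\hat c_r$ beyond this range. Theorem~\ref{t:main}(b) has no such restriction because it is centered at $\mu_{n/k}$.

As in the undirected case, the variance can differ from the value $c_r^2$ for independent data. Take $\alpha=\gamma=1/2$ and $\delta_1=\delta_2=0$. Then $c_1=1/2$ and $K_1=1$, and $\xi_1$ is zero or standard exponential with equal probabilities. For $f=f_1$ one finds $\bar g_2=0$ and $\Hc\bar g_1(s)=e^{-\sqrt s}/2$. Formula \eqref{e:Sigma} gives
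$$\Sigma(f_1,f_1)=\frac7{32}-2\Bigl(\frac{\log2}4-\frac3{32}\Bigr)+\frac3{32}=\frac{1-\log2}2\approx0.153,$$
compared with $c_1^2=0.25$.
\end{remark}

\end{document}
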